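\documentclass[10pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\Ff}{{\mathbb F}}
\newcommand{\A}{{\mathbf A}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\sy}[2]{(#1\,|\,#2)}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\begin{document}

\title[Minimum Distances of Binary Codes]
{Minimum Distances of Binary Codes on the External Points of a Conic in $PG(2,q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q$ be an odd prime power, and let $\LL$ be the binary low-density parity-check code whose coordinates are the external points of a conic in $PG(2,q)$ and whose parity checks are the secant lines. The dimension of $\LL$ was found by Sin, Wu and Xiang. We determine its minimum distance asymptotically: $q-3\sqrt q\le d(\LL)\le q+1$ for all $q\ge5$. This closes the factor of two left by the standard lower bound $(q+1)/2$. The error term cannot be reduced below $q^{1/3}$. For large prime $q$, the same lower bound holds when the parity checks are the passant lines. The proofs rest on a quadratic reciprocity law satisfied by every codeword.
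\end{abstract}

\maketitle

\section{Introduction}

Throughout, $q=p^h$ is a power of an odd prime, and $\OO$ is the conic $X_1^2=X_0X_2$ in $PG(2,q)$. A line is a \emph{secant}, a \emph{tangent} or a \emph{passant} if it contains two, one or no points of $\OO$. A point off $\OO$ is \emph{external} if it lies on two tangents, and \emph{internal} if it lies on none.

Droms, Mellinger and Meyer \cite{DMM} constructed four binary low-density parity-check codes from $\OO$. The coordinates are the external or the internal points, and the parity checks are the secants or the passants. We study the two codes on the external points. In the notation of \cite{SWX}, let $\LL$ be the $\Ff_2$-null space of the incidence matrix $\A_{33}$ of secants versus external points, and let $\LL'$ be that of the matrix $\A_{23}$ of passants versus external points. A word of $\LL$ is thus a set of external points that meets every secant in an even number of points. Both codes have length $q(q+1)/2$.

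The dimensions of the four codes were conjectured in \cite{DMM}. Sin, Wu and Xiang \cite{SWX} used the $2$-blocks of $PSL(2,q)$ to prove that
\[
\dim\LL=\begin{cases}\frac{(q-1)^2}{4}+1,&\text{if }q\equiv1\pmod4,\\[2pt] \frac{(q-1)^2}{4}-1,&\text{if }q\equiv3\pmod4,\end{cases}
\]
and the other three dimensions were found in \cite{MW,Wu}.

The remaining basic parameter is the minimum distance $d$. A point of a codeword lies on $(q-1)/2$ parity checks, each of which contains another point of the codeword. Hence $d\ge(q+1)/2$, and a self-polar triangle gives equality in $\LL$ for $q=5$. On the other hand, suitable conics give codewords of weight about $q$. To our knowledge, no lower bound $cq$ with $c>1/2$ has been proved for any of the four codes. We show that for $\LL$ the correct constant is $1$.

\begin{Theorem}\label{main}
For every odd prime power $q\ge5$,
\[
q-3\sqrt q\le d(\LL)\le q+1 .
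\]
If $q=r^f$ with $f\ge3$ odd, then $d(\LL)\le q-r$.
\end{Theorem}

In particular $d(\LL)\sim\sqrt{2n}$, where $n$ is the length. The last assertion shows that $d(\LL)$ is not always $q+O(1)$, and that $3\sqrt q$ cannot be replaced by any function that is $o(q^{1/3})$. For the second code we prove the following.

\begin{Theorem}\label{main2}
For every odd prime power $q\ge7$ we have $\frac34q-3\sqrt q\le d(\LL')\le q-1$. If $q$ is a sufficiently large prime, then $d(\LL')\ge q-3\sqrt q$.
\end{Theorem}

The substance of both theorems is in the lower bounds, and we claim no novelty for the upper bounds $q\pm1$. We do not determine the exact distances, and our method does not apply to the two codes on the internal points.

The paper is organized as follows. In Section 2 we regard a codeword as a graph on the $q+1$ points of $\OO$. All its degrees have the same parity. We then add up the parity checks through one external point. These sums are the rows of $\A_{33}^2$, which also play a central part in \cite{SWX}. Each has about $q^2/4$ terms, but on a codeword it collapses to a relation between the neighborhoods of two vertices (Theorem~\ref{recip}).

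A graph with appreciably fewer than $q$ edges has many vertices of degree $0$ or $1$. In Section 3 we combine the relation with Weil's bound to control the vertices of degree $0$; this use of Weil's bound is familiar from quadratic residue codes \cite{Hel}. In Section 4 we control the vertices of degree $1$ by linear algebra in characteristic $p$. There we use the $p$-rank of the Paley matrix \cite{BvE} and an argument modeled on the Fisher-type inequality for spherical designs \cite{DGS}. Section 5 constructs codewords of small weight, and Section 6 completes the proofs.

\section{Geometric Results}

\subsection{Some known results}

Put $k=(q-1)/2$ and $\Omega=\Ff_q\cup\{\infty\}$. Let $\chi$ be the quadratic character of $\Ff_q$, with $\chi(0)=0$. For $x,y\in\Omega$, let $[x,y]$ be the determinant of the vectors representing $x$ and $y$, where $x\in\Ff_q$ is represented by $(x,1)$ and $\infty$ by $(1,0)$. Thus $[x,y]=x-y$ for $x,y\in\Ff_q$.

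We identify $\OO$ with $\Omega$ through $x\mapsto(1,x,x^2)$. The stabilizer of $\OO$ acts on $\Omega$ as $PGL(2,q)$ and preserves both codes. We identify an external point with the $2$-subset of $\Omega$ formed by the points of contact of its two tangents. The following facts are classical; see \cite{Hir}.

\begin{Lemma}\label{geom}
\begin{itemize}
\item[(i)] The external points on the tangent at $a$ are the $2$-subsets containing $a$. Every external point lies on $k$ secants and $k$ passants.
\item[(ii)] The non-tangent lines correspond to the involutions $s$ of $PGL(2,q)$. The external points on the line are the $2$-subsets $\{x,s(x)\}$. The line is a secant if $-\det s$ is a square, in which case $s$ has two fixed points. Otherwise it is a passant and $s$ has no fixed point.
\item[(iii)] Disjoint $2$-subsets $\{a,b\}$ and $\{x,z\}$ are joined by a secant or a passant according as $\chi([x,a][x,b][z,a][z,b])$ equals $1$ or $-1$.
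\end{itemize}
\end{Lemma}

For (iii), one may take $\{a,b\}=\{0,\infty\}$; the involution in question is then $y\mapsto xz/y$.

We identify subsets of $\Omega$ with vectors in $\Ff_2^{\Omega}$, so that $u+u'$ is the symmetric difference. For $u\subseteq\Omega$ and $y\in\Omega$, define
\[
\sy uy=\prod_{x\in u\setminus\{y\}}\chi([x,y])\in\{1,-1\}.
\]
Then $\sy{u+u'}y=\sy uy\sy{u'}y$. The next lemma is Weil's bound \cite{Weil} for the double cover of the projective line branched at $u$, which has genus $|u|/2-1$.

\begin{Lemma}\label{weil}
If $|u|\ge2$ is even, then $\bigl|\sum_{y\in\Omega\setminus u}\sy uy\bigr|\le(|u|-2)\sqrt q$.
\end{Lemma}

\subsection{A reciprocity law for codewords}

Let $S$ be a nonzero word of $\LL$ or $\LL'$, of weight $t$. We view $S$ as the edge set of a graph on $\Omega$. Write $N(a)$ for the set of neighbors of $a$, and put $\varepsilon_{ab}=1$ if $\{a,b\}\in S$ and $\varepsilon_{ab}=0$ otherwise. This notation is kept until the end of Section 4.

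\begin{Lemma}\label{degrees}
There is $\delta\in\{0,1\}$ such that $\deg a\equiv\delta\pmod2$ for all $a\in\Omega$. If $S\in\LL$, then $t\equiv\delta$ and $k\delta\equiv0\pmod2$. If $S\in\LL'$, then $k\delta\equiv\delta\pmod 2$.
\end{Lemma}

\begin{proof}
Let $S\in\LL$. The secants through the point $a$ of $\OO$ partition the external points off the tangent at $a$, so $t-\deg a$ is even. The sum of all the parity checks shows that $kt$ is even.

Now let $S\in\LL'$. The squares of $\Ff_q$, including $0$, are not closed under addition, since $(q+1)/2$ does not divide $q$. So there is a nonzero square $\beta$ such that $1+\beta$ is a non-square. For $\tau\in\Ff_q^*$, the involution $x\mapsto(\tau x+\beta\tau^2)/(x-\tau)$ corresponds to a passant. It interchanges $x,z\in\Ff_q$ if and only if
\[
\beta\tau^2+(x+z)\tau-xz=0 .
\]
The discriminant $(x+z)^2+4\beta xz$ is an anisotropic form in $(x,z)$, because $\beta(1+\beta)$ is a non-square. Hence a $2$-subset of $\Ff_q^*$ lies on none or two of these passants. For $x\in\Ff_q^*$, each of $\{0,x\}$ and $\{\infty,x\}$ lies on exactly one of them, and $\{0,\infty\}$ lies on none. Adding the corresponding checks gives $\deg0\equiv\deg\infty\pmod2$. By $2$-transitivity, all degrees have the same parity.

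It remains to show that $\delta=0$ when $k$ is even. Fix a non-square $c$; then $-c$ is also a non-square. Consider the passants $x\mapsto\alpha+c/(x-\alpha)$ with $\alpha\in\Ff_q$. A $2$-subset $\{x,z\}$ of $\Ff_q$ lies on none or two of them, since $(x-z)^2+4c\ne0$. Each $\{\infty,x\}$ lies on exactly one. So $\deg\infty$ is even.
\end{proof}

\begin{Theorem}\label{recip}
For distinct $a,b\in\Omega$,
\[
\sy{N(a)}b\,\sy{N(b)}a=\eta\,\sy{N(a)}a\,\sy{N(b)}b,
\]
where $\eta=(-1)^{\delta+\varepsilon_{ab}}$ if $S\in\LL$, and $\eta=(-1)^{\delta}$ if $S\in\LL'$.
\end{Theorem}

\begin{proof}
Let $P=\{a,b\}$. Let $\sigma$ and $\pi$ be the numbers of points of $S\setminus\{P\}$ joined to $P$ by a secant and by a passant, respectively. Put $\xi(x)=\chi([x,a][x,b])$ for $x\notin P$. By Lemma~\ref{weil}, $\xi$ takes the value $-1$ exactly $k$ times. By Lemma~\ref{geom}(iii),
\begin{align*}
(-1)^\pi&=\prod_{\substack{\{x,z\}\in S\\ \{x,z\}\cap P=\emptyset}}\xi(x)\xi(z)
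=\prod_{x\notin P}\xi(x)^{\deg x-\varepsilon_{ax}-\varepsilon_{bx}}\\
&=(-1)^{k\delta}\prod_{x\in N(a)\setminus\{b\}}\xi(x)\prod_{x\in N(b)\setminus\{a\}}\xi(x).
\end{align*}
The last two products equal
\[
\sy{N(a)}a\sy{N(a)}b\,\chi([b,a])^{\varepsilon_{ab}}\quad\text{and}\quad\sy{N(b)}a\sy{N(b)}b\,\chi([a,b])^{\varepsilon_{ab}} .
\]
Since $\chi(-1)=(-1)^k$, the stated identity holds with $\eta=(-1)^{\pi+k\delta+k\varepsilon_{ab}}$.

If $S\in\LL'$, adding the $k$ checks through $P$ gives $\pi\equiv k\varepsilon_{ab}\pmod2$. Hence $\eta=(-1)^{k\delta}=(-1)^\delta$.

If $S\in\LL$, adding the $k$ checks through $P$ gives $\sigma\equiv k\varepsilon_{ab}\pmod 2$. Moreover
\[
\sigma+\pi=t-\deg a-\deg b+\varepsilon_{ab}\equiv\delta+\varepsilon_{ab}\pmod2 .
\]
As $k\delta$ is even, we obtain $\eta=(-1)^{\delta+\varepsilon_{ab}}$.
\end{proof}

\section{Codewords with Even Degrees}

In this section $\delta=0$. Let $\Omega_0$ be the set of isolated vertices, and put $W=\Omega\setminus\Omega_0$ and $w=|W|$. Every vertex of $W$ has degree at least $2$, so $t\ge w$. If $\Omega_0$ is empty, this already gives $t\ge q+1$. We therefore assume throughout this section that $\Omega_0\ne\emptyset$.

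Let $U\subseteq\Ff_2^\Omega$ be the span of the sets $N(b)$, $b\in\Omega$. Its elements are subsets of $W$ of even size. Let $e$ be the least size of a nonzero element of $U$. Every vertex of $W$ has degree at least $e$, so
\begin{equation}\label{twe}
t\ge we/2 .
\end{equation}

\subsection{The isolated vertices}

\begin{Lemma}\label{const}
For every $u\in U$, the function $y\mapsto\sy uy$ is constant on $\Omega_0$. Moreover,
\begin{equation}\label{wbound}
2w\ge q+1+e-(e-2)\sqrt q .
\end{equation}
\end{Lemma}

\begin{proof}
For $a\in\Omega_0$ and $b\in W$, Theorem~\ref{recip} reads
\begin{equation}\label{iso}
\sy{N(b)}a=\sy{N(b)}b .
\end{equation}
The right side does not depend on $a$. The first assertion follows by multiplicativity.

Now take $u\in U$ with $|u|=e$. By Lemma~\ref{weil}, $\sy uy$ takes a given value for at most $\frac12(q+1-e+(e-2)\sqrt q)$ points $y\notin u$. This number is at least $|\Omega_0|=q+1-w$, which gives \eqref{wbound}.
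\end{proof}

\begin{Lemma}\label{etwo}
If $e=2$, then $t\ge q-3\sqrt q$.
\end{Lemma}

\begin{proof}
Let $n_2$ be the number of vertices of degree $2$, and let $u_1,\dots,u_m$ be the distinct sets among their neighborhoods; possibly $m=0$. Put $B=\bigcup_iu_i$. The degrees of the vertices in $B$ sum to at least $2n_2$. The degrees of those in $W\setminus B$ sum to at least $4(w-2m)-2n_2$. Hence
\begin{equation}\label{few}
t\ge2w-4m .
\end{equation}

Suppose that $m\ge1$, and put $F_i(y)=\prod_{x\in u_i}\chi([x,y])$. By Lemma~\ref{const}, $F_i$ has a constant value $c_i=\pm1$ on $\Omega_0$. We have $\sum_{y\in\Omega}F_i(y)^2=q-1$. For $i\ne j$, Lemma~\ref{weil} shows that $|\sum_{y}F_i(y)F_j(y)|$ is at most $2\sqrt q$ if $u_i\cap u_j=\emptyset$, and equals $1$ otherwise. Therefore
\[
|\Omega_0|\,m^2\le\sum_{y\in\Omega}\Bigl(\sum_ic_iF_i(y)\Bigr)^2\le m(q-1)+2m^2\sqrt q,
\]
and so
\begin{equation}\label{many}
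w\ge q+1-2\sqrt q-\frac{q-1}m .
\end{equation}

If $m\ge\sqrt q-1$, then \eqref{many} gives $t\ge w\ge q-3\sqrt q$. So let $m<\sqrt q-1$. If $m\le6$, then \eqref{wbound} and \eqref{few} give
\[
t\ge q+3-4m\ge q-3(m+1)>q-3\sqrt q .
\]
If $m\ge7$, then $\sqrt q>8$, and \eqref{few} and \eqref{many} give $t>\frac{12}7q-8\sqrt q>q-3\sqrt q$.
\end{proof}

\begin{Proposition}\label{sparse}
If $t<q-3\sqrt q$, then $e>\sqrt q-1$.
\end{Proposition}

\begin{proof}
By Lemma~\ref{etwo}, $e\ge4$. Suppose that $e\le\sqrt q-1$. By \eqref{twe} and \eqref{wbound},
\[
t\ge\tfrac14e\bigl(q+1+e-(e-2)\sqrt q\bigr).
\]
The right side is a concave function of $e$. Its values at $e=4$ and $e=\sqrt q-1$ are $q+5-2\sqrt q$ and $q-\sqrt q$. Both exceed $q-3\sqrt q$, a contradiction.
\end{proof}

\subsection{Small dense graphs}

It remains to consider graphs with few non-isolated vertices, all of large degree. This is the only place where the two codes behave differently.

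\begin{Lemma}\label{dense}
We have $w\ge\frac32e$. If $S\in\LL$, then $w\ge2e$.
\end{Lemma}

\begin{proof}
Fix an edge $\{x,y\}$. The sets $N(x)$, $N(y)$ and $N(x)+N(y)$ are nonzero elements of $U$, and each vertex lies in at most two of them. So $3e\le2w$, and $D=\dim U\ge2$.

Let $S\in\LL$, and suppose that $e>w/2$. For $z\in W$, let $\ell_z$ be the nonzero linear form on $U$ with $\ell_z(u)=1$ if and only if $z\in u$. The forms $\ell_x$ and $\ell_y$ differ on $N(x)$, so $\ell=\ell_x+\ell_y$ is nonzero. Let $j$ be the number of $z\in W$ with $\ell_z=\ell$. Averaging as in the Plotkin bound, we get
\[
2^{D-2}(w+j)=\sum_{u\in U,\ \ell(u)=1}|u|\ge2^{D-1}e>2^{D-2}w .
\]
Hence there is $z\in W$ with $\ell_z=\ell_x+\ell_y$. Evaluating on every $N(v)$ gives $N(x)+N(y)+N(z)=\emptyset$. In particular, $z$ is adjacent to both $x$ and $y$.

Put $\nu(v)=\sy{N(v)}v$, and multiply the identities of Theorem~\ref{recip} for the three edges of the triangle $xyz$. The product of the right sides is $(-1)^3=-1$. Since $\sy{N(y)}x\sy{N(z)}x=\nu(x)$, and similarly for $y$ and $z$, the product of the left sides is $\nu(x)\nu(y)\nu(z)$. But for $a\in\Omega_0$, \eqref{iso} gives
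\[
\nu(x)\nu(y)\nu(z)=\sy{N(x)+N(y)+N(z)}a=1,
\]
a contradiction.
\end{proof}

The next lemma is needed only for the prime case of Theorem~\ref{main2}. It uses the improvement of Weil's bound for hyperelliptic curves over prime fields, which goes back to Stark \cite{Stark}. We derive it from the following result of St\"ohr and Voloch \cite[Section 2]{SV}.

Let $\mathcal X$ be a nonsingular projective curve of genus $g$ over $\Ff_p$ with a rational point. Consider a base-point-free linear system on $\mathcal X$, defined over $\Ff_p$, of dimension $\rho$ and degree $\Delta<p$. Let $j_0(P)<\dots<j_\rho(P)$ be its orders at $P$. Then
\begin{equation}\label{SVbound}
\sum_{P\in\mathcal X(\Ff_p)}\ \sum_{i=1}^{\rho}\bigl(j_i(P)-i+1\bigr)\le\rho(\rho-1)(g-1)+(p+\rho)\Delta .
\end{equation}

\begin{Lemma}\label{stark}
If $q$ is a sufficiently large prime and $w\le2\sqrt q$, then $e>1.2\sqrt q$.
\end{Lemma}

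\begin{proof}
Suppose that $e\le1.2\sqrt q$. We may assume that $\infty\in\Omega_0$. Take $u\in U$ with $|u|=e$. By Lemma~\ref{const}, for a suitable $c\in\Ff_q^*$ the curve $Y^2=c\prod_{x\in u}(x-X)$ has two rational points over each finite point of $\Omega_0$. Its genus is $g=e/2-1<0.6\sqrt q$.

Choose $\rho\equiv g\pmod2$ with $\rho=0.8\sqrt q+O(1)$, and put $M=(\rho+g)/2\ge g+1$. The functions $X^i$ $(0\le i\le M)$ and $X^iY$ $(0\le i\le M-g-1)$ define a base-point-free system of dimension $\rho$ and degree $\rho+g$.

Every rational point contributes at least $\rho$ to the left side of \eqref{SVbound}. At each of the $2g+2$ points with $Y=0$, the orders are $0,2,\dots,2M$ and $1,3,\dots,2(M-g)-1$, so the contribution is $\rho+g(g+1)/2$. Hence
\[
2\rho(q-w)+g(g+1)^2\le\rho(\rho-1)(g-1)+(q+\rho)(\rho+g).
\]
Dividing by $\rho q$ and putting $\gamma=g/\sqrt q$, we obtain
\[
1\le2.05\gamma-1.25\gamma^3+O(q^{-1/2}).
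\]
The polynomial on the right increases on $[0,0.6]$, and its value at $0.6$ is $0.96$. This is a contradiction for large $q$.
\end{proof}

\section{Codewords with Odd Degrees}

In this section $\delta=1$. Let $\Omega_1$ be the set of vertices of degree $1$. All other vertices have degree at least $3$, so
\begin{equation}\label{leaves}
t\ge\tfrac32(q+1)-|\Omega_1| .
\end{equation}
Our aim is to show that $|\Omega_1|$ is not much larger than $q/2$. For $a\in\Omega_1$, let $a'$ be the neighbor of $a$, and put $\mu(a)=\chi([a',a])$.

\begin{Lemma}\label{leafid}
For $a,b\in\Omega_1$,
\[
\mu(a)\chi([a',b])+\mu(b)\chi([b',a])=\begin{cases}2,&\text{if }a=b,\\0,&\text{if }a\ne b.\end{cases}
\]
\end{Lemma}

\begin{proof}
The case $a=b$ is clear. If $a$ and $b$ are adjacent, both terms vanish. Otherwise Theorem~\ref{recip} gives $\chi([a',b])\chi([b',a])=-\mu(a)\mu(b)$.
\end{proof}

We read this identity in $\Ff_q$, where $\chi(x)=x^k$.

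\begin{Lemma}\label{nonprime}
If $h\ge2$, then $|\Omega_1|\le\frac{q+3}2+3\sqrt q$.
\end{Lemma}

\begin{proof}
Every base $p$ digit of $k$ equals $(p-1)/2$. By Lucas' theorem, the binomial expansion of $[x,y]^k$ has $((p+1)/2)^h$ nonzero terms, each a function of $x$ times a function of $y$. So the matrix $\mathbf M=(\mu(a)[a',b]^k)_{a,b\in\Omega_1}$ has rank at most $((p+1)/2)^h$. By Lemma~\ref{leafid}, $\mathbf M+\mathbf M^{\top}$ is nonsingular. Hence
\[
|\Omega_1|\le2\left(\frac{p+1}2\right)^h .
\]
The right side equals $\frac{q+1}2+\sqrt q$ if $h=2$, and equals $16$ if $q=27$. In all other cases it is less than $q/2$.
\end{proof}

For prime $q$ this argument gives nothing, and we use polynomials in two variables instead. Let $q=p$ for the next two lemmas.

Let $V_i$ be the space of polynomials of degree at most $i$ over $\Ff_p$. We evaluate them on $\Omega$ as binary forms of degree $i$, so that the value at $\infty$ is the coefficient of the $i$th power. Let $V_{i,j}=V_i\otimes V_j$ be the space of polynomials of degree at most $i$ in $X$ and at most $j$ in $Z$, evaluated on $\Omega\times\Omega$ in the same way. Define a linear form on $V_{k,k}$ by
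\[
\langle X^iZ^j\rangle=\begin{cases}(-1)^j\,i!\,j!/k!,&\text{if }i+j=k,\\0,&\text{otherwise.}\end{cases}
\]
The binomial theorem gives
\begin{equation}\label{reprod}
\langle(X-b)^kg(Z)\rangle=g(b)\qquad(b\in\Ff_p,\ g\in V_k).
\end{equation}

\begin{Lemma}\label{nondeg}
Let $m+n\le k$ and $0\ne G\in V_{m,n}$. Then $\langle GG'\rangle\ne0$ for some $G'\in V_{k-m,k-n}$.
\end{Lemma}

\begin{proof}
Let $R$ be the space of all $G\in V_{m,n}$ such that $\langle GG'\rangle=0$ for every $G'\in V_{k-m,k-n}$. It is spanned by homogeneous polynomials. Put $\partial=\partial_X+\partial_Z$. Checking on monomials, we find that $\langle\partial F\rangle=0$ for $F\in V_{k,k}$. Hence $\partial R\subseteq R$.

Suppose that $R\ne0$, and take a nonzero homogeneous element of $R$ of least degree $s$. It is killed by $\partial$. As $s\le k<p$, it is a scalar multiple of $(X-Z)^s$. Since $m+n\le k$, we can write $k-s=i+j$ with $0\le i\le k-m$ and $0\le j\le k-n$. Then
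\begin{align*}
\langle(X-Z)^sX^iZ^j\rangle&=(-1)^j\sum_{l=0}^s\binom sl\frac{(i+s-l)!\,(j+l)!}{k!}\\
&=(-1)^j(k+1)\frac{i!\,j!}{(i+j+1)!}.
\end{align*}
The second equality is an identity of rational numbers, obtained by expanding $\int_0^1y^i(1-y)^j\,(y+(1-y))^s\,dy$ into beta integrals. Since $k+1<p$, the result is nonzero in $\Ff_p$. This is a contradiction.
\end{proof}

\begin{Lemma}\label{prime}
If $q=p$, then $|\Omega_1|<\frac{q+3}2+2\sqrt{q+1}$.
\end{Lemma}

\begin{proof}
Put $j=\lfloor\sqrt{q+1}\rfloor$ and $n=q+1-|\Omega_1|$. If the assertion is false, then $n+2j\le k$ and $|\Omega_1|\ge k+2$. We may assume that $\infty\in\Omega_1$. Let
\[
H(Z)=\prod_{x\in\Omega\setminus\Omega_1}(Z-x)\in V_n .
\]
We claim that
\begin{equation}\label{cubature}
\sum_{a\in\Omega_1}\mu(a)F(a',a)=2\langle F\rangle
\end{equation}
for every $F\in V_{k,k}$ divisible by $H(Z)$.

The polynomials $(X-b)^k$ with $b\in\Omega_1\setminus\{\infty\}$ span $V_k$, since there are at least $k+1$ of them. So it suffices to consider $F=(X-b)^kg(Z)$, where $b\in\Omega_1\setminus\{\infty\}$ and $g\in V_k$ is divisible by $H$. Multiply the identity of Lemma~\ref{leafid} by $g(a)$ and sum over $a\in\Omega_1$. Since $g$ vanishes off $\Omega_1$, we get
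\[
\sum_{a\in\Omega_1}\mu(a)F(a',a)+\mu(b)\sum_{a\in\Omega}[b',a]^kg(a)=2g(b).
\]
The second sum vanishes, because the values on $\Omega$ of any element of $V_{q-1}$ sum to zero. Now \eqref{cubature} follows from \eqref{reprod}.

Since $\dim V_{j,j}=(j+1)^2>|\Omega_1|$, some nonzero $G_0\in V_{j,j}$ vanishes at all the points $(a',a)$ with $a\in\Omega_1$. Put $G=G_0H\in V_{j,j+n}$. By \eqref{cubature}, $\langle GG'\rangle=0$ for all $G'\in V_{k-j,k-j-n}$. As $2j+n\le k$, this contradicts Lemma~\ref{nondeg}.
\end{proof}

\begin{Proposition}\label{odd}
For every odd $q$, if $\delta=1$ then $t\ge q-3\sqrt q$.
\end{Proposition}

\begin{proof}
Lemmas~\ref{nonprime} and \ref{prime} give $|\Omega_1|\le\frac{q+3}2+3\sqrt q$. Now apply \eqref{leaves}.
\end{proof}

\section{Codewords of Small Weight}

Let $r$ be a power of $p$, possibly $r=1$. For $M\in GL(2,q)$, write $M(x^r)$ for the image of $x^r$ under the corresponding linear fractional map.

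\begin{Lemma}\label{fix}
If $\det M$ is a non-square, then the permutation $x\mapsto M(x^r)$ of $\Omega$ has no fixed points or exactly two.
\end{Lemma}

\begin{proof}
Conjugation by $A\in GL(2,q)$ multiplies the determinant by the square $(\det A)^{r-1}$. So if there is a fixed point, we may assume that the permutation is $x\mapsto\alpha x^r+\beta$ with $\alpha$ a non-square. The additive map $x\mapsto x-\alpha x^r$ has trivial kernel, since $x^{r-1}$ is a square for $x\ne0$. Hence there is exactly one fixed point besides $\infty$.
\end{proof}

\begin{Proposition}\label{upper}
\begin{itemize}
\item[(i)] If $q\ge5$, then $\LL$ has a word of weight $q+1$.
\item[(ii)] If $q=r^f$ with $f\ge3$ odd, then $\LL$ has a word of weight $q-r$.
\item[(iii)] If $q\ge7$, then $\LL'$ has a word of weight $q-1$.
\end{itemize}
\end{Proposition}

\begin{proof}
Let $g(x)=M(x^r)$, where $-\det M$ is a non-square, and suppose that $g$ has no fixed points. Let $S_g$ be the sum modulo $2$ of the edges $\{x,g(x)\}$, $x\in\Omega$. If $s$ is the involution of a secant, then $\{x,g(x)\}$ lies on that secant if and only if $sg$ fixes $x$. By Lemmas~\ref{geom}(ii) and \ref{fix}, the number of such $x$ is even. So $S_g\in\LL$. An edge occurs twice in the sum exactly when its ends are fixed by $g^2$. Hence $S_g$ has weight $q+1-|\mathrm{Fix}(g^2)|$.

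(i) Take $r=1$, and identify $\Omega$ with the cyclic group $\Ff_{q^2}^*/\Ff_q^*$. Multiplication by $z$ has determinant $z^{q+1}$, and $-z^{q+1}$ is a non-square for exactly $(q+1)/2\ge3$ elements of this group. One of them has order greater than $2$. For this element, neither $g$ nor $g^2$ has a fixed point.

(ii) Let $c$ be a non-square of $\Ff_r$. Since $f$ is odd, $c$ is a non-square of $\Ff_q$. Take $g(x)=c/x^r$, which has no fixed points because $x^{r+1}$ is a square. Then $g^2(x)=x^{r^2}$, whose fixed points are the $r+1$ elements of $\Ff_r\cup\{\infty\}$.

(iii) Choose $c\ne\pm1$ such that $-c$ is a nonzero square; this is possible since $k\ge3$. The $q-1$ edges $\{x,cx\}$ with $x\in\Ff_q^*$ are distinct. If $s$ is the involution of a passant, then $x\mapsto s(cx)$ has non-square determinant and fixes neither $0$ nor $\infty$. By Lemma~\ref{fix}, the passant contains none or two of these edges.
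\end{proof}

\section{Proofs of the Main Theorems}

The upper bounds in both theorems are given by Proposition~\ref{upper}. For the lower bounds, let $S$ be a nonzero word of $\LL$ or $\LL'$ of weight $t<q-3\sqrt q$. By Proposition~\ref{odd}, all its degrees are even. As $t<q+1$, it has an isolated vertex, so Section 3 applies. Proposition~\ref{sparse} gives $e>\sqrt q-1$.

\begin{proof}[Proof of Theorem~\ref{main}]
If $S\in\LL$, then \eqref{twe} and Lemma~\ref{dense} give
\[
t\ge e^2>q-2\sqrt q,
\]
a contradiction. Hence $d(\LL)\ge q-3\sqrt q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
If $S\in\LL'$, then \eqref{twe} and Lemma~\ref{dense} give
\[
t\ge\tfrac34e^2>\tfrac34q-3\sqrt q .
\]
This proves the general lower bound. Also $w\le2t/e<2\sqrt q$. So if $q$ is a sufficiently large prime, Lemma~\ref{stark} gives $t\ge\frac34e^2>1.08q$, a contradiction. Hence $d(\LL')\ge q-3\sqrt q$ for such $q$.
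\end{proof}

\end{document}
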